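\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Rank one $U(\h)$-free modules]{A short classification of rank one $U(\h)$-free modules for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Tan and Zhao showed that a Kac-Moody algebra with indecomposable Cartan matrix has a module which is free of rank 1 over $U(\h)$ exactly when it is of type $A_l$ or $C_l$. We give a short proof, based on unique factorization of polynomials, that treats all generalized Cartan matrices at once. The same argument lists all the modules.
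\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B20, 17B67

\section{Introduction}

Kac-Moody algebras are a common generalization of the finite dimensional simple Lie algebras and the affine algebras. Most of what is known about their representations concerns weight modules, which are torsion over the enveloping algebra of a Cartan subalgebra. Modules that are free over this algebra have been studied since the work of Nilsson \cite{N}, and they turn out to be rare.

We work over $\C$, and write $\C^*=\C\setminus\{0\}$. Let $\g$ be the Kac-Moody algebra of a generalized Cartan matrix $A$, and let $\h$ be its Cartan subalgebra. As in \cite{CTZ}, the matrix $A$ is assumed indecomposable (see Remark \ref{decomp} for the general case), and $\cH(\g)$ is the category of $\g$-modules that are free of rank 1 over the enveloping algebra $U(\h)$. In types $A$ and $C$, such modules come from the Weyl algebra.

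\begin{example}\label{ex}
Let $R=\C[y_1,\dots,y_m]$ and $S\subseteq\{1,\dots,m\}$. Let $\theta_k$ be the automorphism of $R$ with $\theta_k(y_j)=y_j-\frac12\delta_{jk}$. Regarding polynomials as multiplication operators, put
\begin{equation}\label{xi}
X_k=\theta_k\xi_k\theta_k,\quad D_k=\theta_k^{-1}\eta_k\theta_k^{-1},\quad\text{where }
(\xi_k,\eta_k)=\begin{cases}(1,y_k),&k\in S,\\ (y_k,1),&k\notin S.\end{cases}
\end{equation}
Then $X_kD_k=y_k-\frac12$ and $D_kX_k=y_k+\frac12$, and operators with different indices commute. So $R$ is a module over the Weyl algebra. In the Weyl algebra, the elements $X_jX_k$, $D_jD_k$ and $X_jD_k+\frac12\delta_{jk}$ span a copy of $\mathfrak{sp}_{2m}$, and those of the last kind are the matrix units of a subalgebra $\mathfrak{gl}_m$. This is the classical oscillator realization; see \cite[\S4.6]{D}. Fix $\ba=(a_1,\dots,a_l)\in(\C^*)^l$.

(1) Let $m=l+1$. Then $\mathfrak{sl}_{l+1}$ acts on $R$ through the Chevalley generators
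\begin{equation}\label{short}
e_i=a_iX_iD_{i+1},\quad f_i=a_i^{-1}D_iX_{i+1},\quad h_i=y_i-y_{i+1}\qquad(1\leq i<m).
\end{equation}
For $b\in\C$, this action commutes with $z=\sum_k(y_k+b+\frac12)$. Since $R=\C[h_1,\dots,h_l,z]$, the module $M(\ba,b,S)=R/zR$ lies in $\cH(\mathfrak{sl}_{l+1})$.

(2) Let $m=l\geq2$. Then $\mathfrak{sp}_{2l}$ acts on $R$ through (\ref{short}) and
\begin{equation}\label{long}
e_l=\tfrac12a_lX_l^2,\quad f_l=-\tfrac12a_l^{-1}D_l^2,\quad h_l=y_l.
\end{equation}
Since $R=\C[h_1,\dots,h_l]$, this module $M(\ba,S)=R$ lies in $\cH(\mathfrak{sp}_{2l})$.
\end{example}

These modules are known. Nilsson classified the objects of $\cH(\g)$ for type $A$ in \cite{N}. He treated the other finite types in \cite{N1}, using Mathieu's theory of coherent families \cite{M}. Cai, Tan and Zhao \cite[Theorem 20]{CTZ} then proved that $\cH(\g)$ is empty for every Kac-Moody algebra not of type $A_l$ or $C_l$. Their proof starts from the classification in \cite{N} and deals separately with the affine algebras, the algebras of rank 2, the types $D_4$ and $B_3$, and six triangular Dynkin diagrams. For later work on modules of higher rank, see \cite{Me,GNZ}.

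The proof given here uses no earlier classification, no list of diagrams and no Serre relations. A module in $\cH(\g)$ produces polynomials $p_1,\dots,p_l$, and each $p_i$ has two factors whose sum is the simple coroot $h_i$. Adding all $2l$ factors shows that \emph{the column sums of $A$ are nonnegative and not all zero}. Only $A_l$ and $C_l$ have this property.

The equation (\ref{pp}) satisfied by the $p_i$ is the consistency equation of Mazorchuk and Turowska \cite{MT} for twisted generalized Weyl algebras. Hartwig and Serganova \cite{HS} related these algebras to multiplicity-free weight modules, and Liu \cite{L} studied a similar system for quantum affine algebras. The closest work in method is that of Hartwig and Rosso \cite{HR1,HR2}, who found all polynomial solutions of (\ref{pp}). Three ideas used below appear in \cite{HR2}: the half shifts, the sorting of irreducible factors by translation, and the sign argument in Lemma \ref{shared}. Lemma \ref{key} is a form, with explicit coefficients, of a relation in \cite[Section 4]{HR2}; in the one-variable setting of \cite{HR1} it amounts to comparing sums of roots. We prove what we need directly. Our contribution is to use these coefficients to read off the Cartan matrix.

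Section 2 derives the equations and the relation just mentioned. Section 3 proves the theorem of Cai, Tan and Zhao (Theorem \ref{main}). Section 4 shows that Example \ref{ex} accounts for every object of $\cH(\g)$ (Theorem \ref{list}).

\section{Preliminaries}

Our conventions are those of \cite{Ka}. Thus $A=(a_{ij})_{1\leq i,j\leq l}$ is an integer matrix with $a_{ii}=2$ and $a_{ij}\leq0$ for $i\neq j$, in which $a_{ij}$ and $a_{ji}$ vanish together. Distinct indices $i,j$ are \emph{adjacent} if $a_{ij}\neq0$. The resulting graph is connected, since $A$ is indecomposable. The simple roots $\alpha_i\in\h^*$ are linearly independent, so are the simple coroots $h_i\in\h$, and $\alpha_j(h_i)=a_{ij}$. The algebra $\g$ is generated by the abelian subalgebra $\h$ and elements $e_i,f_i$ which satisfy
\begin{equation}\label{rel}
[h,e_i]=\alpha_i(h)e_i,\quad [h,f_i]=-\alpha_i(h)f_i,\quad [e_i,f_j]=\delta_{ij}h_i\qquad(h\in\h).
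\end{equation}

Regard $\cP=U(\h)$ as the ring of polynomial functions on $\h^*$, and let $V=\sum_i\C\alpha_i$. For $v\in V$, let $\partial_v$ be the derivative along $v$, and let $\sigma_v$ be the translation $\sigma_v(g)(\lambda)=g(\lambda-v)$. For $0\neq g\in\cP$ we have
\begin{equation}\label{period}
\sigma_v(g)\in\C g\iff\partial_vg=0.
\end{equation}
Indeed, $\sigma_v$ preserves the terms of highest degree, so the left side means that $\sigma_v(g)=g$; and a polynomial $t\mapsto g(\lambda+tv)$ has period 1 exactly when it is constant. Put
\[
\tau_i=\sigma_{\alpha_i/2},\qquad \partial_i=\partial_{\alpha_i},\qquad \cP_i=\ker\partial_i=U(\ker\alpha_i).
\]
Then $\partial_jh_i=a_{ij}$, and $\cP$ is the polynomial ring $\cP_i[h_i]$.

Given $M\in\cH(\g)$, we identify $M$ with $\cP$ as a $\cP$-module.

\begin{lemma}\label{eqs}
There are $E_i,F_i\in\cP$ such that $e_i$ and $f_i$ act on $M$ as the operators $\tau_iE_i\tau_i$ and $\tau_i^{-1}F_i\tau_i^{-1}$. With $p_i=-E_iF_i$, we have $p_i\in\frac14h_i^2+\cP_i$, and so $\partial_ip_i=h_i$. For $i\neq j$,
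\begin{align}
\tau_j(E_i)\,\tau_i(F_j)&=\tau_j^{-1}(E_i)\,\tau_i^{-1}(F_j),\label{EF}\\
\tau_j(p_i)\,\tau_i(p_j)&=\tau_j^{-1}(p_i)\,\tau_i^{-1}(p_j).\label{pp}
\end{align}
\end{lemma}

\begin{proof}
The first two relations in (\ref{rel}) give $e_i\cdot g=\tau_i^2(g)(e_i\cdot1)$ and $f_i\cdot g=\tau_i^{-2}(g)(f_i\cdot1)$. So we take $E_i=\tau_i^{-1}(e_i\cdot1)$ and $F_i=\tau_i(f_i\cdot1)$.

The relation $[e_i,f_i]=h_i$ now reads $\tau_i^{-1}(p_i)-\tau_i(p_i)=h_i$. The polynomial $\frac14h_i^2$ satisfies the same equation, so $p_i-\frac14h_i^2\in\cP_i$ by (\ref{period}).

Applying $\tau_i^{-1}\tau_j$ to the equality $e_if_j\cdot1=f_je_i\cdot1$ gives (\ref{EF}). The product of the equations (\ref{EF}) for $(i,j)$ and $(j,i)$ is (\ref{pp}).
\end{proof}

Thus $p_i$ is a monic quadratic in $\frac12h_i$ over $\cP_i$, with no linear term. If it is reducible, it is the product of two irreducible polynomials $u,u'=\frac12h_i\pm r$ with $r\in\cP_i$, so that
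\begin{equation}\label{factors}
p_i=uu',\qquad u+u'=h_i,\qquad \partial_iu=\partial_iu'=1.
\end{equation}
By the \emph{factors} of $p_i$ we shall mean these two polynomials, counted separately even if they are equal.

Call irreducible polynomials $q,q'\in\cP$ \emph{equivalent} if $q'=c\,\sigma_v(q)$ for some $c\in\C^*$ and $v\in V$. For an equivalence class $\cO$, let $n_i=n_i(\cO)$ be the number of terms that lie in $\cO$ in a prime factorization of $p_i$.

\begin{lemma}\label{key}
If $q\in\cO$ and $i\neq j$, then $n_i\,\partial_jq+n_j\,\partial_iq=0$.
\end{lemma}

\begin{proof}
Let $W$ be the subspace $\{v\in V\mid\partial_vq=0\}$. By (\ref{period}), each element $c\,\sigma_v(q)$ of $\cO$ has a well-defined \emph{position} $v+W\in V/W$. For $0\neq g\in\cP$, let $\mu(g)$ be the sum of the positions of the terms that lie in $\cO$ in a prime factorization of $g$. Then, in $V/W$,
\[
\mu(gg')=\mu(g)+\mu(g'),\qquad \mu(\sigma_v(p_i))=\mu(p_i)+n_iv.
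\]
Applying $\mu$ to (\ref{pp}) gives $n_i\alpha_j+n_j\alpha_i\in W$.
\end{proof}

\section{Modules for general Kac-Moody algebras}

We come to the main result. The matrix $A$ need not be symmetrizable or invertible.

\begin{theorem}[Cai, Tan and Zhao]\label{main}
The category $\cH(\g)$ is nonempty precisely when $A$ is of finite type $A_l$ $(l\geq1)$ or $C_l$ $(l\geq2)$.
\end{theorem}

Example \ref{ex} provides modules in these types, and $l=1$ is type $A_1$. So we assume that $l\geq2$ and fix $M\in\cH(\g)$.

\begin{lemma}\label{split}
Every $p_i$ is reducible.
\end{lemma}

\begin{proof}
Suppose that $p_i$ is irreducible, and take $j$ adjacent to $i$. For the class of $q=p_i$ we have $n_i=1$, so Lemma \ref{key} gives $\partial_jp_i=-n_jh_i$. Applying $\partial_i$, we get $a_{ij}=-2n_j$. Hence $n_j>0$, that is, some translate $\sigma_v(p_i)$ divides $p_j$. Since $\partial_j\sigma_v(p_i)=-n_j\sigma_v(h_i)$ is not constant, $p_j$ cannot factor as in (\ref{factors}). Therefore $p_j=c\,\sigma_v(p_i)$ with $c\in\C^*$, and
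\[
h_j=\partial_jp_j=-cn_j\bigl(h_i-v(h_i)\bigr).
\]
This contradicts the linear independence of $h_i$ and $h_j$.
\end{proof}

We now have $2l$ factors. If $u$ is a factor of $p_i$ and $\cO$ is its class, then (\ref{factors}) and Lemma \ref{key} give
\begin{equation}\label{slope}
\partial_iu=1,\qquad \partial_ju=-\frac{n_j(\cO)}{n_i(\cO)}\quad(j\neq i).
\end{equation}
Call a class, and each factor in it, \emph{shared} if $n_i>0$ for more than one index $i$.

\begin{lemma}\label{shared}
A shared class has $n_i>0$ for exactly two indices $i$, and the sum of all the factors in it is a constant.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to an additive constant. Let $u\in\cO$ be a factor of $p_i$. By (\ref{slope}), $\partial_vu$ is constant for all $v\in V$, so $\sigma_v(u)\equiv u$. Hence each $w\in\cO$ satisfies $w\equiv cu$ for some $c\in\C^*$. If $w$ is a factor of $p_j$, then $\partial_jw=1$ determines $c$:
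\[
w\equiv u\quad\text{if }j=i,\qquad w\equiv-\frac{n_i}{n_j}\,u\quad\text{if }j\neq i.
\]
Three nonzero vectors of $\cP/\C$ cannot be pairwise negative multiples of one another. So only two indices $i,j$ occur, and the sum of the factors in $\cO$ is $\equiv n_iu-n_j\frac{n_i}{n_j}u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Add all $2l$ factors. By (\ref{factors}) and Lemma \ref{shared},
\begin{equation}\label{sum}
h_1+\dots+h_l=(\text{sum of the unshared factors})+\text{constant}.
\end{equation}
The left side is a nonzero element of $\h$, so there is at least one unshared factor. By (\ref{slope}), an unshared factor $u$ of $p_i$ has $\partial_ju=\delta_{ij}$. Applying $\partial_j$ to (\ref{sum}), we find that $\sum_ia_{ij}$ is the number of unshared factors of $p_j$. Hence
\begin{equation}\label{column}
\sum_{i\neq j}|a_{ij}|\leq2\quad\text{for all }j,\text{ with strict inequality for some }j.
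\end{equation}
So each vertex of the connected graph of $A$ has at most two neighbours, and a vertex with strict inequality has only one. The graph is therefore a path, which we number $1,\dots,l$ starting from that vertex. By (\ref{column}), all nonzero off-diagonal entries in the columns $1,\dots,l-1$ equal $-1$. The remaining entry $a_{l-1,l}$ is $-1$ or $-2$, and these two values give the types $A_l$ and $C_l$.
\end{proof}

\begin{remark}\label{decomp}
If $A$ is decomposable, then $\g=\g_1\oplus\g_2$ and $\h=\h_1\oplus\h_2$. For $M\in\cH(\g)$ we have $M/\h_2M\in\cH(\g_1)$ and $M/\h_1M\in\cH(\g_2)$. Conversely, $M_1\otimes M_2\in\cH(\g)$ whenever $M_k\in\cH(\g_k)$. So $\cH(\g)$ is nonempty exactly when every component of $A$ is of type $A$ or $C$.
\end{remark}

\section{Modules for Kac-Moody algebras of types $A_l$ and $C_l$}

The factors also determine the modules. This recovers the lists of \cite{N}, \cite{N1} and \cite[Proposition 18]{CTZ}.

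\begin{theorem}\label{list}
Every $M\in\cH(\g)$ is isomorphic to a module of Example \ref{ex}: to some $M(\ba,b,S)$ in type $A_l$, and to some $M(\ba,S)$ in type $C_l$.
\end{theorem}

\begin{proof}
A module is determined by its polynomials $E_i,F_i$. In Example \ref{ex} we have $\tau_i=\theta_i\theta_{i+1}^{-1}$ for $i<m$, which gives
\begin{equation}\label{modelA}
h_i=y_i-y_{i+1},\qquad E_i=a_i\xi_i\eta_{i+1},\qquad F_i=a_i^{-1}\eta_i\xi_{i+1}.
\end{equation}
In type $C_l$ we also have $\tau_l=\theta_l^2$, which gives
\begin{equation}\label{modelC}
h_l=y_l,\quad E_l=\tfrac12a_l\,\theta_l(\xi_l)\theta_l^{-1}(\xi_l),\quad F_l=-\tfrac12a_l^{-1}\theta_l(\eta_l)\theta_l^{-1}(\eta_l).
\end{equation}
It suffices to find $y_1,\dots,y_m\in\cP$, $S$ and $\ba$ for which these formulas hold in $M$, with $\sum_ky_k$ constant in type $A_l$. This constant then defines $b$.

If $l=1$, then $p_1\in\C[h_1]$ is reducible. Call its factors $y_1$ and $-y_2$. Then $y_1+y_2$ is constant and $E_1F_1=y_1y_2$, so (\ref{modelA}) holds for some $a_1$ and $S$.

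Let $l\geq2$. Applying $\partial_j$ to $h_i=u+u'$ and using (\ref{slope}), we get
\[
-a_{ij}=\sum_{\cO:\ n_i(\cO)>0}n_j(\cO)\qquad(i\neq j).
\]
So only adjacent indices share a class. Fix $k$ with $2\leq k\leq l$. Since $a_{k,k-1}=-1$, the indices $k-1$ and $k$ share exactly one class $\cO_k$, and $n_{k-1}(\cO_k)=1$. Hence $n:=n_k(\cO_k)$ equals $-a_{k-1,k}$, which is $2$ for $k=l$ in type $C_l$ and $1$ otherwise. Let $-y_k$ be the factor of $p_{k-1}$ in $\cO_k$. By (\ref{slope}),
\[
\partial_{k-1}y_k=-1,\qquad\partial_ky_k=n,\qquad\partial_jy_k=0\quad(j\neq k-1,k).
\]

Exactly one of $E_{k-1},F_{k-1}$ is divisible by $y_k$. Put $k$ in $S$ if it is $E_{k-1}$, and let $G=F_k$ if $k\in S$ and $G=E_k$ otherwise. The terms in $\cO_k$ of a prime factorization of $G$ multiply, up to a scalar, to $\varphi(y_k)$ with $\varphi$ monic of degree at most $n$. Consider (\ref{EF}), with $(i,j)=(k-1,k)$ if $k\in S$ and $(i,j)=(k,k-1)$ otherwise. By (\ref{slope}), factors of $p_{k-1}$ outside $\cO_k$ are fixed by $\tau_k$, and factors of $p_k$ outside $\cO_k$ are fixed by $\tau_{k-1}$. Cancelling them leaves
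\[
(y_k-\tfrac n2)\,\varphi(y_k+\tfrac12)=(y_k+\tfrac n2)\,\varphi(y_k-\tfrac12).
\]
Setting $y_k=\pm\frac n2$ shows that $\varphi(\pm\frac{n-1}2)=0$. If $n=1$, it follows that the factor of $p_k$ in $\cO_k$ is $y_k$, and that it divides $G$. If $n=2$, the factors of $p_k$ are $\frac12(y_k\pm\frac12)$, and both divide $G$.

The classes $\cO_2,\dots,\cO_l$ are distinct by Lemma \ref{shared}. What remains is one factor of $p_1$, which we call $y_1$, and in type $A_l$ one factor of $p_l$, which we call $-y_{l+1}$. These are unshared. Put $1$ in $S$ if $y_1$ divides $F_1$, and in type $A_l$ put $l+1$ in $S$ if $y_{l+1}$ divides $E_l$.

We now know the factors of every $p_i=-E_iF_i$ and how they are divided between $E_i$ and $F_i$. Together with (\ref{factors}), this gives (\ref{modelA}) and (\ref{modelC}) for suitable $a_i\in\C^*$. Finally, in type $A_l$ we have $\partial_jy_k=\delta_{jk}-\delta_{j+1,k}$ for all $j,k$. So every $\partial_j$ kills $\sum_ky_k$, and this sum is constant because $V=\h^*$.
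\end{proof}

\begin{remark}
Each $M(\ba,S)$ is simple, by the argument of \cite{N1}. A submodule is an ideal of $R$ stable under all $X_k^2$ and $D_k^2$. For each $k$, one of these two operators is a shift $y_k\mapsto y_k\mp2$. That operator minus the identity lowers any positive degree in $y_k$ by exactly one and raises no other degree. Hence a nonzero submodule contains $1$.
\end{remark}

\end{document}
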